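\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\est}{e_{\mathrm{st}}}
\newcommand{\id}{\mathit{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Leafwise intersections without contact type]{Persistence of Leafwise Intersections without the Contact Type Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hofer-small Hamiltonian diffeomorphism has infinitely many leafwise intersections on any hypersurface containing a non-degenerate family of KAM tori, and we give a version of this result in higher codimension. As a consequence, the leafwise intersection property holds for a $C^\infty$-open set of closed hypersurfaces. This set is $C^1$-dense, and it is $C^2$-dense away from the partially hyperbolic hypersurfaces.
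\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a coisotropic submanifold of a symplectic manifold $(W^{2n},\omega)$, $n\geq 2$, with characteristic foliation $\FF$. A point $x\in M$ is a \emph{leafwise intersection} of a Hamiltonian diffeomorphism $\varphi$ if $\varphi(x)$ lies on the leaf of $\FF$ through $x$. This paper concerns the question, posed in \cite[Question 1.4]{Gi}, of which $M$ carry such a point for every $\varphi$ of small Hofer norm $\|\varphi\|$.

By the work of Moser, \cite{Mo78}, and Banyaga, \cite{Ba}, leafwise intersections exist on every closed $M$ if $\varphi$ is $C^1$-close to the identity. Hofer-small maps were treated by Hofer, \cite{Ho}, for hypersurfaces of restricted contact type in $\R^{2n}$, and by G\"urel, \cite{Gu}, for restricted contact type submanifolds of any codimension. Some condition on $M$ is needed: Ginzburg and G\"urel, \cite{GG}, found a closed hypersurface in $\R^{2n}$ on which maps of arbitrarily small Hofer norm have no leafwise intersections. Together, these results suggest that the property is tied to special global structures on $M$. We show that it is in fact widespread.

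In the following theorem, hypersurfaces are smooth, closed, connected and cooriented. Hamiltonian diffeomorphisms are always generated by compactly supported Hamiltonians.

\begin{Theorem}
\label{thm:main}
Let $W$ be closed or geometrically bounded. There is a $C^\infty$-open set $\OO$ of hypersurfaces in $W$ with the following property. For every $M\in\OO$ there is $\Delta>0$ such that every Hamiltonian diffeomorphism $\varphi$ with $\|\varphi\|<\Delta$ has infinitely many leafwise intersections on $M$. Furthermore:
\begin{enumerate}
\item[(i)] $\OO$ is dense in the $C^{1,\alpha}$-topology for every $\alpha<1$;
\item[(ii)] every hypersurface with an elliptic closed characteristic lies in the $C^\infty$-closure of $\OO$;
\item[(iii)] if $W$ is closed or $W=\R^{2n}$, every hypersurface is a $C^2$-limit either of elements of $\OO$ or of partially hyperbolic hypersurfaces.
\end{enumerate}
\end{Theorem}

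A closed characteristic is \emph{elliptic} if the eigenvalues of its linearized return map are simple and lie on the unit circle. A hypersurface is \emph{partially hyperbolic} if the linearized characteristic flow on $TM/T\FF$ has a dominated splitting $E^s\oplus E^c\oplus E^u$ with $E^s\neq0$ uniformly contracted and $E^u$ uniformly expanded.

\begin{Remark}
The second alternative in (iii) is often excluded by topology. For $n=2$ a partially hyperbolic characteristic flow is Anosov, so $\pi_1(M)$ has exponential growth, \cite{PT}. For odd $n\geq3$ the tangent bundle of $S^{2n-1}$ has no subbundle of rank between $2$ and $n$, \cite[\S 27]{St}, so there is no room for $E^s\oplus T\FF$. Thus $\OO$ is $C^2$-dense among all embedded spheres in $\R^4$, $\R^6$, $\R^{10}$, $\R^{14}$, and so on.
\end{Remark}

\begin{Remark}
Theorem \ref{thm:main} falls short of $C^\infty$-genericity, and our method gives no $C^2$-density among partially hyperbolic hypersurfaces. Note also that $\Delta$ depends on $M$. On the other hand, no genericity or non-degeneracy is required of $\varphi$.
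\end{Remark}

Theorem \ref{thm:main} rests on a criterion that involves only a small part of $M$ and holds in any symplectic manifold. A \emph{torus chart} is a symplectic embedding of $(\T^n\times D,\,dI\wedge d\theta)$ into $W$, where $D\subset\R^n$ is an open ball. We write $L_a$ for the Lagrangian torus $\T^n\times\{a\}$. A hypersurface $S\subset D$ is \emph{curved} if its second fundamental form is everywhere non-degenerate. Finally, $\est(L)$ is the stable displacement energy of a closed Lagrangian submanifold $L$. It is positive when $W$ is geometrically bounded; see Section \ref{sec:energy}.

\begin{Theorem}
\label{thm:kam}
Let $M\subset W$ be a hypersurface, not necessarily closed. Assume that, in some torus chart, $M\supset\T^n\times E$, where $E$ is a subset of positive measure of a curved hypersurface $S\subset D$. Let $\varphi$ be a Hamiltonian diffeomorphism. Then, for almost every $a\in E$ with $\est(L_a)>\|\varphi\|$, there is a sequence of leafwise intersections of $\varphi$ in $M\setminus L_a$ converging to a point of $L_a$.
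\end{Theorem}

The hypothesis on $M$ is exactly what KAM theory provides on an energy level near an isoenergetically non-degenerate integrable system. In arbitrary codimension we have a counterpart that needs only one torus, at the price of an arithmetic condition. (See Section \ref{sec:tori} for the definitions.)

\begin{Theorem}
\label{thm:coiso}
Let $M\subset W$ be a coisotropic submanifold of codimension $0<k<n$, not necessarily closed, which twists along a Lagrangian torus $L\subset M$ with Diophantine areas. Then every Hamiltonian diffeomorphism $\varphi$ with $\|\varphi\|<\est(L)$ has a sequence of leafwise intersections in $M\setminus L$ converging to a point of $L$.
\end{Theorem}

\begin{Remark}
The threshold cannot be raised in general. Indeed, a product torus $L_a\subset\C^n$ has both displacement energy and stable displacement energy equal to $\min a_j$, and $\T^n\times S$ lies in an arbitrarily small neighborhood of $L_a$ when $S$ is a small sphere through $a$. Curvature cannot be dropped either. An open dense subset of the round sphere in $\C^n$ is filled by tori, with $S$ flat, and a small translation has only two leafwise intersections on this sphere.
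\end{Remark}

\begin{Remark}
When the tori bound no disks of non-zero area, $\est=\infty$. For instance, let $S\subset\R^n$ be any closed real analytic hypersurface. By Theorem \ref{thm:kam} and Lemma \ref{lem:open}, \emph{every} Hamiltonian diffeomorphism of $T^*\T^n$ has infinitely many leafwise intersections on any hypersurface $C^\infty$-close to $\T^n\times S$.
\end{Remark}

Let us compare these results with earlier work. The published existence theorems for Hofer-small maps that we are aware of impose a condition on all of $M$. It is restricted contact type in \cite{AF1,EH,Gi,Gu,Ho}, contact type in \cite{Dr,Ka}, and the requirement that $\FF$ be a fibration in \cite{Zi1}. Ziltener's theorem in \cite{Zi2} applies to any closed $M$, but requires the Hamiltonian isotopy to be $C^0$-small on $M$. Infinitely many leafwise intersections were found in \cite{AF2,AM,MMP} on certain non-displaceable hypersurfaces, where they are forced by the size of the Floer homology. Here they arise for dynamical reasons, and $M$ may well be displaceable.

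The proofs use holomorphic curves only through Chekanov's theorem, \cite{Ch}. The starting point is that, because of the twist, long leafwise paths near $L$ form Lagrangian sheets in $W\times W$ converging to $L\times L$. This observation underlies the Birkhoff--Lewis theorem, \cite{Mo77}, and the accumulation of periodic orbits on KAM tori, \cite{CZ}. However, the sheets have boundary, so no Lagrangian intersection theorem applies to them directly. The key step is to show that $\varphi$ does not wind along $L$, in the sense of Definition \ref{def:wind}, however degenerate $L\cap\varphi^{-1}(L)$ may be. The pieces of a sheet that can meet the graph of $\varphi$ then fit into a closed Lagrangian submanifold near $L\times L$, and a stabilization argument produces the intersection.

\section{Preliminaries}

In this section we fix notation, give the definitions used in Theorem \ref{thm:coiso}, and state the facts we need about displacement energy and KAM tori.

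\subsection{Conventions and notation}

The Hamiltonian vector field of $H$ is given by $i_{X_H}\omega=-dH$. In a torus chart this means $\dot\theta=\p_IH$ and $\dot I=-\p_\theta H$. The Hofer norm $\|\varphi\|$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all compactly supported $H$ generating $\varphi$. Submanifolds are smooth and embedded, and $\T^n=\R^n/\Z^n$. A vector $v\in\R^l$ is \emph{$(\gamma,\tau)$-Diophantine} if $|\la m,v\ra|\geq\gamma|m|^{-\tau}$ for all $m\in\Z^l\setminus0$. It is \emph{Diophantine} if this holds for some $\gamma,\tau>0$.

We identify a torus chart with its image $U\subset W$. Given $\varphi$, on $U\cap\varphi^{-1}(U)$ we set
$$
\theta'=\theta\circ\varphi,\qquad I'=I\circ\varphi,\qquad \vartheta=\theta'-\theta .
$$
Thus $\vartheta$ takes values in $\T^n$. Let $Z_a=L_a\cap\varphi^{-1}(L_a)$. This is a compact set.

\begin{Definition}
\label{def:wind}
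We say that $\varphi$ \emph{does not wind} along $L_a$ if $\vartheta\colon Z_a\to\T^n$ lifts to a continuous map $Z_a\to\R^n$.
\end{Definition}

\subsection{Lagrangian tori in coisotropic submanifolds}
\label{sec:tori}

\begin{Definition}
\label{def:twist}
A coisotropic submanifold $M$ of codimension $0<k<n$ \emph{twists} along a Lagrangian torus $L$ if there is a torus chart in which $L=L_0$ and $M=\{K=0\}$, where
\begin{equation}
\label{eq:twist}
K(\theta,I)=BI+\tfrac12Q(I,I)+O(|I|^3).
\end{equation}
Here $K$ is smooth, $B\colon\R^n\to\R^k$ is a linear surjection, and $Q$ is an $\R^k$-valued symmetric bilinear form. Both $B$ and $Q$ are independent of $\theta$, and we require $\la\nu,Q\ra$ to be non-degenerate on $\ker B$ for some $\nu\in\R^k$.
\end{Definition}

\begin{Definition}
\label{def:dioph}
A Lagrangian torus $L$ has \emph{Diophantine areas} if
\begin{enumerate}
\item[(D1)] $\p A=0$ in $H_1(L;\Z)$ for every $A\in H_2(W,L;\Z)$ with $\omega(A)=0$;
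\item[(D2)] every non-zero finitely generated subgroup of $\omega(H_2(W,L;\Z))\subset\R$ has a basis which forms a Diophantine vector.
\end{enumerate}
\end{Definition}

In $\R^{2n}$ this simply says that the Liouville class of $L$ is a Diophantine vector.

\begin{Lemma}
\label{lem:density}
In the setting of Theorem \ref{thm:kam}, $M$ twists along $L_a$ whenever $a\in E$ is a Lebesgue density point of $E$ in $S$.
\end{Lemma}

\begin{proof}
A smooth function on $S$ that vanishes on $E$ is flat at $a$. Otherwise its lowest order Taylor term would keep it non-zero on a cone of positive density at $a$. Applying this to local defining functions of $M$, we see that $M$ is tangent to $\T^n\times S$ along $L_a$. Choose coordinates $(y,F)$ on $D$ near $a$ with $S=\{F=0\}$. Then, near $L_a$, the hypersurface $M$ is a graph $F=r(\theta,y)$. The function $r$ vanishes for $y\in E$, so it is flat along $L_a$. After a translation in $I$, the function $K=F-r$ has the form \eqref{eq:twist}. The restriction of $Q$ to $\ker B=T_aS$ is a non-zero multiple of the second fundamental form of $S$.
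\end{proof}

\subsection{Stable displacement energy}
\label{sec:energy}

The displacement energy $e(X)$ of a compact set $X$ is the infimum of $\|\psi\|$ over all Hamiltonian diffeomorphisms $\psi$ with $\psi(X)\cap X=\emptyset$. For a closed Lagrangian submanifold $L\subset W$, set
$$
\est(L)=\inf_{N\geq0}e(L\times\T^N),
$$
where $L\times\T^N$ is displaced in $W\times T^*\T^N$; cf.\ \cite{Sc}.

Let $W$ be closed or geometrically bounded, with almost complex structure $J$. Chekanov's theorem, \cite{Ch}, asserts that $e(L)\geq\hbar>0$, where $\hbar$ is the least area of a non-constant $J$-holomorphic sphere or disk with boundary on $L$. For the product complex structure, holomorphic spheres and disks for $L\times\T^N$ are constant in the second factor. Hence $\hbar$ does not change under stabilization, and
\begin{equation}
\label{eq:chek}
\est(L)\geq\hbar>0 .
\end{equation}

\subsection{KAM tori}

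We use the KAM theorem in the form due to P\"oschel, \cite{Po}. Let $K_0(I)$ be real analytic, with non-degenerate Hessian at $a_0$. Let $D$ be a small ball centered at $a_0$, and fix $\tau>n-1$ and $\gamma,\epsilon>0$. Suppose that a smooth function $K(\theta,I)$ is sufficiently $C^\infty$-close to $K_0$ on a fixed neighborhood of $\T^n\times\bar D$. Then there are a smooth symplectic embedding $\Psi$ of $\T^n\times D$ into this neighborhood and a smooth function $K_1(I)$, with $\|K_1-K_0\|_{C^2(D)}<\epsilon$, such that
\begin{equation}
\label{eq:kam}
K(\Psi(\theta,I))=K_1(I)\quad\text{whenever $\nabla K_1(I)$ is $(\gamma,\tau)$-Diophantine.}
\end{equation}

\begin{Lemma}
\label{lem:open}
Assume that, in some torus chart, a hypersurface $M_0$ coincides with $\T^n\times S_0$, where $S_0$ is non-empty, curved and real analytic. Then every hypersurface $M$ sufficiently $C^\infty$-close to $M_0$ satisfies the hypothesis of Theorem \ref{thm:kam}.
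\end{Lemma}

\begin{proof}
Let $K_0$ be an analytic defining function of $S_0$ near a point $a_0\in S_0$. Its Hessian is non-degenerate on $T_{a_0}S_0$. Replacing $K_0$ by $K_0+cK_0^2$ for a suitable $c$, we make the Hessian non-degenerate on $\R^n$. In the chart, $M=\{K=0\}$ with $K$ close to $K_0$.

For small $\epsilon$, the hypersurface $S=\{K_1=0\}$ is curved, the image of its Gauss map contains a fixed open set $V\subset S^{n-1}$, and $|\nabla K_1|\geq c_0$ for a fixed $c_0>0$. Choose $\gamma$ so small that the $(\gamma/c_0,\tau)$-Diophantine vectors have positive measure in $V$. Their preimage $E\subset S$ under the Gauss map has positive measure. By \eqref{eq:kam}, $\Psi(\T^n\times E)\subset M$.
\end{proof}

\section{Proofs of Theorems \ref{thm:kam} and \ref{thm:coiso}}

Both theorems are deduced from the following

\begin{Proposition}
\label{prop:main}
Assume that $M$ twists along $L$, that $\varphi$ does not wind along $L$, and that $\|\varphi\|<\est(L)$. Then there is a sequence of leafwise intersections of $\varphi$ in $M\setminus L$ converging to a point of $L$.
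\end{Proposition}

We prove the proposition in Sections \ref{sec:stab} and \ref{sec:sheets}, and verify the winding condition in Section \ref{sec:wind}.

\subsection{Stabilization}
\label{sec:stab}

Fix a torus chart with $L=L_0$. The next lemma says that the graph of $\varphi$ meets every small exact deformation of $L\times L$.

\begin{Lemma}
\label{lem:stab}
Let $\|\varphi\|<\est(L)$. For every sufficiently $C^\infty$-small function $g$ on $\T^n\times\T^n$, there is a point $(\theta,\theta')$ with
\begin{equation}
\label{eq:g}
\varphi\big(\theta,-\p_\theta g(\theta,\theta')\big)=\big(\theta',\p_{\theta'}g(\theta,\theta')\big).
\end{equation}
\end{Lemma}

\begin{proof}
We first construct smooth functions $f,\alpha,\beta,\gamma$ on the circle with the following property. For $|u|,|w|\leq1$, put
$$
q(s,u,w)=f(s)+u\,\alpha(s)+w\,\beta(s)+\tfrac12\gamma(s)(u^2+w^2).
$$
Then
\begin{equation}
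\label{eq:q}
\p_sq=0\quad\Longrightarrow\quad \p_uq=w\ \text{ and }\ \p_wq=u .
\end{equation}
Take two disjoint arcs $A_\pm$, each with a coordinate $s\in[-3,3]$. On $A_\pm$ set
$$
f=c_\pm\pm s^2/2,\qquad\alpha=s,\qquad\beta=\mp s,\qquad\gamma=\pm1 .
$$
The only zero of $\p_sq$ on $A_\pm$ is $s=w\mp u$. At this point $\p_uq=s\pm u=w$ and $\p_wq=\mp s\pm w=u$. Extend $\alpha,\beta,\gamma$ to the circle arbitrarily. The inequality $|f'|>|\alpha'|+|\beta'|+|\gamma'|$ holds at the ends of the arcs. If $c_--c_+$ is large, $f$ extends so that it holds everywhere outside the arcs. Then $\p_sq$ has no other zeros, which gives \eqref{eq:q}.

By compactness, solvability of \eqref{eq:g} passes to $C^1$-limits of functions $g$. So it suffices to treat partial sums of the Fourier series of $g$. These have the form
$$
g=\sum_{i=1}^N\kappa_i\,u_i(\theta)\,w_i(\theta'),\qquad \kappa_i\neq0,\quad|u_i|,|w_i|\leq1 .
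$$
The quantity $\epsilon=\sum|\kappa_i|\,(1+\|du_i\|_{C^0}+\|dw_i\|_{C^0})$ is as small as we wish, uniformly in $N$, when the original function is $C^\infty$-small. For $s\in\T^N$ define
\begin{align*}
G_1(\theta,s)&=\sum\kappa_i\Big(f(s_i)+u_i(\theta)\alpha(s_i)+\tfrac12\gamma(s_i)u_i(\theta)^2\Big),\\
G_2(\theta',s)&=\sum\kappa_i\Big(w_i(\theta')\beta(s_i)+\tfrac12\gamma(s_i)w_i(\theta')^2\Big).
\end{align*}
Then $G_1+G_2=\sum\kappa_i\,q(s_i,u_i,w_i)$. Moreover, $\|G_j\|_{C^0}$, $\|\p_\theta G_1\|_{C^0}$ and $\|\p_{\theta'}G_2\|_{C^0}$ are at most $C\epsilon$, with $C$ independent of $N$.

Hence the graphs $\Lambda_1$ of $-dG_1$ and $\Lambda_2$ of $dG_2$ lie in $U\times T^*\T^N$. Each is the image of $L\times\T^N$ under a Hamiltonian diffeomorphism of norm at most $2C\epsilon$, generated by a cut-off of $G_1$ or $-G_2$. Next, let $H$ generate $\varphi$, normalized so that each $H_t$ vanishes somewhere. Multiplying $H$ by a cut-off function of the fiber coordinate of $T^*\T^N$ does not increase its oscillation, and the resulting time-one map agrees with $\varphi\times\id$ on $\Lambda_1$. Therefore, if $\|\varphi\|+4C\epsilon<\est(L)$, we must have
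$$
(\varphi\times\id)(\Lambda_1)\cap\Lambda_2\neq\emptyset .
$$

In other words, for some $(\theta,\theta',s)$,
$$
\p_s(G_1+G_2)=0\quad\text{and}\quad\varphi(\theta,-\p_\theta G_1)=(\theta',\p_{\theta'}G_2).
$$
By \eqref{eq:q}, the first equation gives $\p_\theta G_1=\sum\kappa_iw_i\,du_i=\p_\theta g$ and, likewise, $\p_{\theta'}G_2=\p_{\theta'}g$. So the second equation is \eqref{eq:g}.
\end{proof}

\subsection{Long leafwise paths}
\label{sec:sheets}

We now work in the chart from Definition \ref{def:twist}. Let $A$ be the symmetric matrix of $\la\nu,Q\ra$. The linear map
$$
\ell\colon\ker B\times\R^k\to\R^n,\qquad\ell(b,\sigma)=Ab+B^*\sigma,
$$
is an isomorphism. Indeed, $\ell(b,\sigma)=0$ forces $Ab\perp\ker B$, hence $b=0$, and then $\sigma=0$. Write $b(\xi)$ for the first component of $\ell^{-1}(\xi)$. Since $k<n$, the linear map $\xi\mapsto b(\xi)$ is non-zero.

\begin{Lemma}
\label{lem:sheets}
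Let $\Omega\subset\R^n$ be a closed ball on which $b(\xi)\neq0$. There are smooth maps $I_j,I'_j\colon\T^n\times\Omega\to\R^n$, converging to zero in $C^\infty$ as $j\to\infty$, such that
\begin{enumerate}
\item[(a)] the points $(\theta,I_j(\theta,\xi))$ and $(\theta+\xi,I'_j(\theta,\xi))$ lie on one leaf of $\FF$;
\item[(b)] $I_j$ vanishes nowhere;
\item[(c)] $\la I'_j,d(\theta+\xi)\ra-\la I_j,d\theta\ra=dg_j$, where $g_j\to0$ in $C^\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Set $v=B^*\nu$, and let $T=T_j\to\infty$ be a sequence such that $Tv\to0$ in $\T^n$. For $\sigma\in\R^k$, the Hamiltonian $H=\la T\nu+\sigma,K\ra$ vanishes on $M$. Hence its flow moves the points of $M$ along the leaves of $\FF$.

For $t\in[0,1]$, substitute $\theta=\psi+tTv$ and $I=J/T$. In the variables $(\psi,J)$ the flow of $H$ is generated by
$$
T\,H(\psi+tTv,J/T)-T\la v,J\ra=\la B^*\sigma,J\ra+\tfrac12\la AJ,J\ra+O(1/T).
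$$
By \eqref{eq:twist}, the error term is $O(1/T)$ together with all its derivatives in $(\psi,J,\sigma)$, uniformly for $t\in[0,1]$ and bounded $(J,\sigma)$. So, for large $T$, the flow is defined up to time one. The time-one map converges in $C^\infty$ on compact sets to
$$
(\psi,J)\mapsto(\psi+AJ+B^*\sigma,\,J).
$$

Similarly, $TK(\theta,J/T)\to BJ$ in $C^\infty$ on compact sets. By the implicit function theorem, for $b$ in a bounded subset of $\ker B$ there is a point $(\theta,J/T)\in M$, depending smoothly on $(\theta,b)$, with $J=b+o(1)$. The time-one map of $H$ sends it to the point $(\theta+\xi,J'/T)$ of the same leaf, where
$$
\xi=\ell(b,\sigma)+o(1),\qquad J'=b+o(1).
$$
Here we used that $Tv\to0$ in $\T^n$, and every $o(1)$ is in the $C^\infty$-sense. As $\ell$ is an isomorphism, for large $T$ we can express $(b,\sigma)$ as a smooth function of $(\theta,\xi)\in\T^n\times\Omega$, converging in $C^\infty$ to $\ell^{-1}(\xi)$. Put $I_j=J/T$ and $I'_j=J'/T$. Then (a) holds, and (b) follows from $J\to b(\xi)$.

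To prove (c), take a loop in $\T^n\times\Omega$. The corresponding trajectories sweep out a cylinder in $M\cap U$. The form $\omega=d\la I,d\theta\ra$ vanishes on this cylinder, because the trajectories are tangent to $\FF$. By Stokes' formula, the one-form in (c) integrates to zero over the loop. Thus it is exact. It tends to zero in $C^\infty$, and so does a suitably normalized primitive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Consider the compact set
$$
\hat Z=\{(x,\varphi(x))\mid x\in Z_0\}\subset L\times L=\T^n\times\T^n .
$$
Since $\varphi$ does not wind along $L$, the map $(\theta,\theta')\mapsto\theta'-\theta$ has a continuous lift $\hat Z\to\R^n$. Extend this lift to a continuous map $\T^n\times\T^n\to\R^n$. Near $\hat Z$, replace the extension by the nearest lift of $\theta'-\theta$. We obtain a bounded smooth lift $\xi\colon V\to\R^n$ of $\theta'-\theta$ on a neighborhood $V$ of $\hat Z$. Adding a suitable vector from $\Z^n$, we may assume that $\xi(V)$ lies in a closed ball $\Omega$ on which $b\neq0$.

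Apply Lemma \ref{lem:sheets} to $\Omega$. Let $\chi$ be a cut-off function supported in $V$ and equal to one on a neighborhood $V'$ of $\hat Z$. The functions
$$
\tilde g_j(\theta,\theta')=\chi(\theta,\theta')\,g_j\big(\theta,\xi(\theta,\theta')\big)
$$
are defined on all of $\T^n\times\T^n$ and tend to zero in $C^\infty$. For large $j$, Lemma \ref{lem:stab} gives points $(\theta_j,\theta'_j)$ such that
$$
x_j=(\theta_j,-\p_\theta\tilde g_j)\quad\text{satisfies}\quad\varphi(x_j)=(\theta'_j,\p_{\theta'}\tilde g_j).
$$
Since $d\tilde g_j\to0$, every limit point of $(\theta_j,\theta_j')$ belongs to $\hat Z$. Hence $(\theta_j,\theta'_j)\in V'$ for large $j$. On $V'$, property (c) reads $-\p_\theta\tilde g_j=I_j$ and $\p_{\theta'}\tilde g_j=I'_j$. By (a), $x_j$ is a leafwise intersection, and by (b), $x_j\notin L$. A subsequence of $x_j$ converges to a point of $L$.
\end{proof}

\subsection{Absence of winding}
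\label{sec:wind}

The set $Z_a$ may be an arbitrarily complicated compact set, so we begin with a fact from general topology.

\begin{Lemma}
\label{lem:top}
Let $\tilde Z\to Z$ be a principal $\Z^l$-covering of a compact metric space. If all connected components of $\tilde Z$ are compact, then the covering has a continuous section.
\end{Lemma}

\begin{proof}
Let $Y$ be a component of $\tilde Z$. It is disjoint from its non-trivial translates, for otherwise it would be invariant under an infinite subgroup. A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighborhoods. A small such neighborhood of $Y$ is still disjoint from its translates. So it projects homeomorphically onto an open and closed subset of $Z$. Finitely many of these subsets cover $Z$. Passing to their successive differences, we partition $Z$ into open and closed sets, over each of which a section exists.
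\end{proof}

The next argument is a variant of the use of Sard's theorem in the construction of graph selectors; cf.\ \cite{PPS}.

\begin{Lemma}
\label{lem:sard}
Let $S\subset D$ be a curved hypersurface and let $\varphi$ be a symplectomorphism. Then $\varphi$ does not wind along $L_a$ for almost every $a\in S$.
\end{Lemma}

\begin{proof}
On the manifold $\big((\T^n\times S)\cap\varphi^{-1}(U)\big)\times\R^n$, consider the function
$$
G(x,\zeta)=\la\zeta,\,I'(x)-I(x)\ra
$$
and the hypersurface $Y=\{G=0,\ dG\neq0\}$. Almost every $a\in S$ has the following two properties:
\begin{itemize}
\item $a$ is a regular value of $I\colon Y\to S$, by Sard's theorem;
\item the normal vector to $S$ at $a$ has rationally independent components, since the Gauss map is a local diffeomorphism.
\end{itemize}
Fix such a point $a$. We claim that, for $x\in Z_a$ and $u\in T_xL_a=\R^n$,
\begin{equation}
\label{eq:claim}
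dI'(u)=0\quad\Longrightarrow\quad d\vartheta(u)\perp T_aS .
\end{equation}
Indeed, set $\zeta=d\theta'(u)$, so that $d\vartheta(u)=\zeta-u$. The symplectic map $d\varphi$ sends $(u,0)$ to $(\zeta,0)$, and therefore $\la\zeta,dI'\ra=\la u,dI\ra$ at $x$. Consequently, at the point $(x,\zeta)$,
$$
G=0\quad\text{and}\quad dG=\la u-\zeta,\,dI\ra .
$$
Suppose that $u-\zeta$ is not orthogonal to $T_aS$. Then $(x,\zeta)\in Y$, and $dI$ maps the tangent space of $Y$ into a proper subspace of $T_aS$. This contradicts the choice of $a$ and proves \eqref{eq:claim}.

Let $e\in T_aS$, and let $\tilde\vartheta$ be a smooth lift of $\vartheta$ on an open subset of $L_a$. Take $x\in Z_a$ in its domain. By \eqref{eq:claim}, there is $w\in\R^n$ with $\la e,d\vartheta\ra=\la w,dI'\ra$ on $T_xL_a$. Hence $\la e,\tilde\vartheta(x)\ra$ is a critical value of the smooth function
$$
(\theta,w)\mapsto\la e,\tilde\vartheta(\theta)\ra-\la w,\,I'(\theta,a)-a\ra .
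$$
Denote by $\tilde\Theta\subset\R^n$ the preimage of the compact set $\Theta=\vartheta(Z_a)\subset\T^n$. Applying Sard's theorem to countably many local lifts, we see that $\la e,\tilde\Theta\ra\subset\R$ has measure zero for every $e\in T_aS$.

It follows that each connected component of $\tilde\Theta$ is a closed interval, possibly a point, in a line orthogonal to $T_aS$. The interval contains no ray. Indeed, such a ray has dense image in $\T^n$, which would give $\tilde\Theta=\R^n$. So all components are compact. By Lemma \ref{lem:top}, the covering $\tilde\Theta\to\Theta$ has a section. Its composition with $\vartheta$ is the required lift.
\end{proof}

For a single torus we replace Sard's theorem by its quantitative form, due to Yomdin, \cite{Yo}. It states that, for every $s>0$, the critical values taken by a $C^\infty$-function on a compact set can be covered by $O(\epsilon^{-s})$ intervals of length $\epsilon$.

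\begin{Lemma}
\label{lem:dioph}
If $L=L_0$ has Diophantine areas, then no Hamiltonian diffeomorphism $\varphi$ winds along $L$.
\end{Lemma}

\begin{proof}
Let $X\subset U\cap\varphi^{-1}(U)$ be a compact domain with smooth boundary containing $Z_0$ in its interior. The one-form
$$
\eta=\la I',d\theta'\ra-\la I,d\theta\ra
$$
on $X$ is closed and vanishes at every point of $Z_0$.

Let $c$ be a one-cycle in $X$. Its trace under a Hamiltonian isotopy from $\id$ to $\varphi$ has zero symplectic area. Join $c$ and $\varphi(c)$ to $L$ by radial cylinders in $U$. With a suitable orientation, we obtain a class $A\in H_2(W,L;\Z)$ such that
$$
\omega(A)=\int_c\eta\quad\text{and}\quad\p A=\vartheta_*[c].
$$
Thus the group $\Gamma\subset\R$ of periods of $\eta$ is a finitely generated subgroup of $\omega(H_2(W,L;\Z))$. Let $\tilde X\to X$ be the principal $\Gamma$-covering determined by $\eta$. On $\tilde X$ we have $\eta=df$, where $f(\gamma\cdot x)=f(x)+\gamma$. By (D1), $\vartheta$ lifts to a map $\tilde X\to\R^n$. In view of Lemma \ref{lem:top}, it remains to show that every component $Y$ of the preimage of $Z_0$ in $\tilde X$ is compact.

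All points of $Y$ are critical for $f$. By Sard's theorem, $f$ is equal to a constant $f_0$ on $Y$. Fix a compact set $P\subset\tilde X$ whose translates cover $\tilde X$, and call $\gamma,\gamma'\in\Gamma$ adjacent if $\gamma P\cap\gamma'P\neq\emptyset$. Differences of adjacent elements form a finite set.

Suppose that $Y$ is not compact. Then the set $\{\gamma\mid Y\cap\gamma P\neq\emptyset\}$ is infinite, and it is connected with respect to adjacency. So, for every integer $R\geq1$, it contains $R$ distinct elements whose pairwise differences have coordinates of size $O(R)$ in a basis of $\Gamma$. By (D2), these elements are at least $c_1R^{-\tau}$ apart as real numbers, for some constants $c_1,\tau>0$. For each such $\gamma$, the number $f_0-\gamma$ is a critical value taken by $f$ on $P$. For large $R$, this contradicts Yomdin's theorem with $s<1/\tau$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:kam} and \ref{thm:coiso}]
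In the setting of Theorem \ref{thm:kam}, Lemmas \ref{lem:density} and \ref{lem:sard} show that, for almost every $a\in E$, the hypersurface $M$ twists along $L_a$ and $\varphi$ does not wind along $L_a$. Proposition \ref{prop:main} gives the result. Theorem \ref{thm:coiso} follows from Lemma \ref{lem:dioph} and the same proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\OO$ be the $C^\infty$-interior of the set of hypersurfaces satisfying the hypothesis of Theorem \ref{thm:kam}. Take $M\in\OO$. By \eqref{eq:chek}, $E$ is the union of the sets $\{a\in E\mid\est(L_a)>1/j\}$, $j\geq1$. One of them is not a null set, and we let $\Delta$ be the corresponding number $1/j$. By Theorem \ref{thm:kam}, every $\varphi$ with $\|\varphi\|<\Delta$ has infinitely many leafwise intersections on $M$. It remains to prove (i)--(iii).

We use the following local modification. By the isotropic neighborhood theorem, a closed characteristic of a hypersurface $M$ has a neighborhood with symplectic coordinates $(t,p,z)\in\T^1\times\R\times\C^{n-1}$ in which the characteristic is $\{p=0,\ z=0\}$ and
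$$
M=\{p+h(t,z)=0\},\qquad h=O(|z|^2).
$$
Set $\rho=(\pi|z_1|^2,\ldots,\pi|z_{n-1}|^2)$. Let $h_0(\rho)$ be a polynomial which vanishes at the origin and has non-degenerate Hessian there. Let $\chi$ be a compactly supported cut-off function equal to one near $0$, and define
$$
M_\epsilon=\{p+h_\epsilon=0\},\qquad h_\epsilon=h+\chi(z/\epsilon)\,(h_0-h).
$$
Near $z=0$ this hypersurface is given by $p+h_0(\rho)=0$. Where all $z_j\neq0$, the functions $(p,\rho)$ are the action coordinates of a torus chart, and the graph of $-h_0$ is curved near the origin. Hence $M_\epsilon\in\OO$ for small $\epsilon$, by Lemma \ref{lem:open}. Moreover, for $r\geq1$ and $\alpha<1$,
\begin{equation}
\label{eq:cut}
h-h_0=O(|z|^{r+1})\quad\Longrightarrow\quad\|h_\epsilon-h\|_{C^{r,\alpha}}=O(\epsilon^{1-\alpha}).
\end{equation}

\begin{proof}[Proof of (i)]
If $M$ has a closed characteristic, apply \eqref{eq:cut} with $r=1$ and $h_0=|\rho|^2$.

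Otherwise we first create one, by the usual closest return argument. Take a characteristic and one of its forward limit points. Choose Darboux coordinates $(t,p,z)$ centered at this point, with $M=\{p=0\}$. The characteristic crosses the disk $\{t=0\}$ at two distinct points $z'$ and, later, $z''$, both as close to the origin as we wish. Set $\epsilon=|z'-z''|$.

Suppose that the arc from $z'$ to $z''$ crosses the disk at an intermediate point within distance $\epsilon/4$ of the segment $[z',z'']$. This point is within $3\epsilon/4$ of $z'$ or $z''$, and we pass to this closer pair. Each step reduces the number of crossings on the arc, and the points move by $O(\epsilon)$ in total. So, after finitely many steps, we may assume that there is no such intermediate point.

Now choose $h(t,z)$, supported in a fixed short interval in $t$ and in the $\epsilon/4$-neighborhood of the segment in $z$, whose flow takes $z''$ to $z'$. We can take $h=\epsilon^2h_1(t,(z-z')/\epsilon)$ with $h_1$ in a $C^\infty$-bounded family. Then $\|h\|_{C^{1,\alpha}}=O(\epsilon^{1-\alpha})$, and the hypersurface $\{p+h=0\}$ has a closed characteristic.
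\end{proof}

\begin{proof}[Proof of (ii)]
Let the closed characteristic be elliptic, and fix $r\geq4$. By Floquet theory, we can choose the coordinates so that the quadratic part of $h$ is $\la\mu,\rho\ra$ with $\mu\in\R^{n-1}$ constant. After a $C^\infty$-small perturbation of $M$, the numbers $1,\mu_1,\ldots,\mu_{n-1}$ are rationally independent. The Birkhoff normal form then provides coordinates in which $h=h_0(\rho)+O(|z|^{r+1})$ for a polynomial $h_0$. Adding to $h$ a small multiple of $|\rho|^2$, cut off away from $z=0$, we make the Hessian of $h_0$ non-degenerate at the origin. By \eqref{eq:cut}, the resulting hypersurface is a $C^r$-limit of elements of $\OO$. Since $r$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of (iii)]
A bounded open subset of $\R^{2n}$ embeds symplectically into a torus, so we may assume that $W$ is closed. We use a theorem of Bessa, Rocha and Torres, \cite{BRT}: for a $C^2$-generic Hamiltonian on $W$, the union of the partially hyperbolic regular energy hypersurfaces and the elliptic closed orbits is dense in $W$.

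Realize $M$ as a regular component of a level of a smooth function $H$. Take generic Hamiltonians $H_j\to H$ in $C^2$. Choose points $x_j$ in the corresponding dense sets converging to a point of $M$, and let $M_j$ be the component through $x_j$ of a level of $H_j$. Then $M_j\to M$ in $C^2$, and each $M_j$ either is partially hyperbolic or has an elliptic closed characteristic. Both properties are $C^2$-open, so we may assume that $M_j$ is smooth. In the second case $M_j$ lies in the closure of $\OO$ by (ii). This proves (iii) and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{MMP}

\bibitem[AF1]{AF1} P. Albers, U. Frauenfelder, Leaf-wise intersections and Rabinowitz Floer homology, \emph{J. Topol. Anal.} \textbf{2} (2010).

\bibitem[AF2]{AF2} P. Albers, U. Frauenfelder, Infinitely many leaf-wise intersections on cotangent bundles, arXiv:0812.4426.

\bibitem[AM]{AM} P. Albers, M. McLean, Non-displaceable contact embeddings and infinitely many leaf-wise intersections, \emph{J. Symplectic Geom.} \textbf{9} (2011).

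\bibitem[Ba]{Ba} A. Banyaga, On fixed points of symplectic maps, \emph{Invent. Math.} \textbf{56} (1980).

\bibitem[BRT]{BRT} M. Bessa, J. Rocha, M.J. Torres, Shades of hyperbolicity for Hamiltonians, \emph{Nonlinearity} \textbf{26} (2013).

\bibitem[Ch]{Ch} Yu. Chekanov, Lagrangian intersections, symplectic energy, and areas of holomorphic curves, \emph{Duke Math. J.} \textbf{95} (1998).

\bibitem[CZ]{CZ} C. Conley, E. Zehnder, An index theory for periodic solutions of a Hamiltonian system, in \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem[Dr]{Dr} D. Dragnev, Symplectic rigidity, symplectic fixed points, and global perturbations of Hamiltonian systems, \emph{Comm. Pure Appl. Math.} \textbf{61} (2008).

\bibitem[EH]{EH} I. Ekeland, H. Hofer, Two symplectic fixed-point theorems with applications to Hamiltonian dynamics, \emph{J. Math. Pures Appl.} \textbf{68} (1989).

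\bibitem[Gi]{Gi} V.L. Ginzburg, Coisotropic intersections, \emph{Duke Math. J.} \textbf{140} (2007); arXiv:math/0605186.

\bibitem[GG]{GG} V.L. Ginzburg, B.Z. G\"urel, Fragility and persistence of leafwise intersections, \emph{Math. Z.} \textbf{280} (2015); arXiv:1409.7746.

\bibitem[G\"u]{Gu} B.Z. G\"urel, Leafwise coisotropic intersections, \emph{Int. Math. Res. Not.} (2010); arXiv:0905.4139.

\bibitem[Ho]{Ho} H. Hofer, On the topological properties of symplectic maps, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990).

\bibitem[Ka]{Ka} J. Kang, Existence of leafwise intersection points in the unrestricted case, arXiv:0910.2369.

\bibitem[MMP]{MMP} L. Macarini, W.J. Merry, G.P. Paternain, On the growth rate of leaf-wise intersections, arXiv:1101.4812.

\bibitem[Mo1]{Mo77} J. Moser, Proof of a generalized form of a fixed point theorem due to G.D. Birkhoff, in \emph{Geometry and Topology}, Lecture Notes in Math. 597, Springer, 1977.

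\bibitem[Mo2]{Mo78} J. Moser, A fixed point theorem in symplectic geometry, \emph{Acta Math.} \textbf{141} (1978).

\bibitem[PPS]{PPS} G.P. Paternain, L. Polterovich, K.F. Siburg, Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory, \emph{Mosc. Math. J.} \textbf{3} (2003).

\bibitem[PT]{PT} J.F. Plante, W.P. Thurston, Anosov flows and the fundamental group, \emph{Topology} \textbf{11} (1972).

\bibitem[P\"o]{Po} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982).

\bibitem[Sc]{Sc} F. Schlenk, Applications of Hofer's geometry to Hamiltonian dynamics, \emph{Comment. Math. Helv.} \textbf{81} (2006).

\bibitem[St]{St} N. Steenrod, \emph{The Topology of Fibre Bundles}, Princeton University Press, 1951.

\bibitem[Yo]{Yo} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, \emph{Math. Ann.} \textbf{264} (1983).

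\bibitem[Zi1]{Zi1} F. Ziltener, Coisotropic submanifolds, leafwise fixed points, and presymplectic embeddings, arXiv:0811.3715.

\bibitem[Zi2]{Zi2} F. Ziltener, Leafwise fixed points for $C^0$-small Hamiltonian flows, arXiv:1408.4578.

\end{thebibliography}

\end{document}
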